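# A short proof that continuous cluster-tilted categories are abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa and Todorov proved that the quotient of the continuous cluster category by any cluster is abelian, and identified it with a category of possibly infinite string modules. We give a short, self-contained proof of both statements. One functor identifies the quotient with the modules that are eventually constant along finitely many rays and eventually zero elsewhere. This condition visibly passes to kernels and cokernels. The proof uses only the order of points on a circle and Gaussian elimination.

## 1. Introduction

Let $\mathcal C=\mathcal C_\pi$ be the continuous cluster category [IT1] over an arbitrary field $K$, and let $\mathcal T$ be any cluster in it. Let $\mathcal X$ be the additive subcategory generated by the objects obtained from $\mathcal T$ by finitely many mutations. Put
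$$\Lambda=\bigoplus_{S,S'\in\mathcal T}\operatorname{Hom}(S,S').$$
We write $\operatorname{Mod}\Lambda$ for the abelian category of right modules $M=\bigoplus_{S\in\mathcal T}M_S$ with every $M_S$ finite-dimensional. Following [IT2, §3.2], $\operatorname{Rep}_0\Lambda$ is the full subcategory of finite direct sums of string modules in which every infinite tail has infinitely many arrows in each direction.

**Theorem.**

1. *There is a $K$-linear equivalence $\mathcal C/\mathcal T\simeq\operatorname{Rep}_0\Lambda$. It restricts to an equivalence between $\mathcal X/\mathcal T$ and the category of $\Lambda$-modules of finite length.*
2. *The subcategory $\operatorname{Rep}_0\Lambda$ is closed under kernels, cokernels and extensions in $\operatorname{Mod}\Lambda$.*

*In particular, $\mathcal C/\mathcal T$ and $\mathcal X/\mathcal T$ are abelian.*

**Previous work.** In finite rank, the corresponding results are due to Caldero–Chapoton–Schiffler [CCS] and Buan–Marsh–Reiten [BMR]. Keller–Reiten [KR] and Koenig–Zhu [KZ] extended them to cluster-tilting subcategories of triangulated categories. These results do not apply to $\mathcal C$, where every object is isomorphic to its shift and so no nonzero object is rigid.

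Part 1 and the final assertion are the main results of Igusa and Todorov [IT2, Theorems 2.5.6, 3.1.4 and 3.2.5], who call the equivalences isomorphisms. Theirs is the only proof I know of. It constructs kernels using approximations, the octahedral axiom and an induction on irrational endpoints. It then uses infinitesimal Auslander–Reiten theory and a second induction to show that a morphism which is both monic and epic is invertible. The equivalences are proved separately, by a case analysis of walks and a double limit.

**What is new.** The contribution is the proof, which replaces all of those steps by two observations.

* The morphisms between crossing chords form an ideal $\mathcal J$ of $\mathcal C$. Thus $X\mapsto\mathcal J(-,X)|_{\mathcal T}$ is a functor to modules. It is full and kills exactly the morphisms factoring through $\mathcal T$, by arguments that treat finite and infinite strings alike (§3).
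* Its essential image is described by the vanishing of certain spaces and the invertibility of certain maps (§4). This gives part 2, and hence abelianness, without constructing a kernel in $\mathcal C/\mathcal T$.

The second description and part 2 are not stated in [IT2]. We use neither the triangulated structure of $\mathcal C$, nor the finite-rank theorems, nor the classification of modules over string algebras [BR, CB].

Attaching to a chord the module supported on the chords it crosses goes back to [CCS], and also underlies [IT2]. Keeping only the morphisms that record crossings is similar in spirit to the choice of extensions in [CKP]. Cutting a representation at a vertex and matching bases is a classical method in type $A$; compare [R].

## 2. The setting

This section recalls the objects of [IT1, IT2]. We include proofs of the elementary facts we need, so that only definitions are imported.

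### Chords

A *chord* is an unordered pair of distinct points of $\mathbb R/\mathbb Z$. We write it as $\langle a,b\rangle$ with real numbers $a<b<a+1$, so that $\langle a,b\rangle=\langle b,a+1\rangle$. Intervals denote arcs of the circle. Two chords *cross* if their four ends are distinct and alternate around the circle.

The objects of $\mathcal C$ are the finite direct sums of chords. For chords $X,Y$, the space $\operatorname{Hom}(X,Y)$ is one-dimensional, spanned by a *basic morphism*, if we can write $X=\langle a,b\rangle$ and $Y=\langle c,d\rangle$ with
$$a\le c<b\le d<a+1. \tag{1}$$
Otherwise it is zero. A composite $\langle a,b\rangle\to\langle c,d\rangle\to\langle u,v\rangle$ of basic morphisms, each written as in (1), is basic if $a\le u<b\le v<a+1$, and is zero otherwise.

This is the $K$-linear category of [IT1, IT2] with isomorphic copies of indecomposables identified. Their object $M(x,y)$ is $\langle x/2\pi,(y+\pi)/2\pi\rangle$.

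A *cluster* $\mathcal T$ is a maximal set of pairwise noncrossing chords which is discrete in the space of chords. We call its members *edges*, and their ends *rational points*. The category $\mathcal C/\mathcal T$ is the quotient by the morphisms that factor through finite sums of edges.

### The tree

Each edge cuts the circle into two open arcs, which we call *cells*. We write $\partial A$ for the edge joining the ends of a cell $A$. For example, the cells of the standard cluster are the dyadic intervals and their complementary arcs.

**Lemma 1.** *Let $A=(p,q)$ be a cell.*

(a) *For each $\varepsilon>0$, only finitely many cells contained in $A$ have length at least $\varepsilon$.*

(b) *There is a point $r\in A$ such that $(p,r)$ and $(r,q)$ are cells, and every cell properly contained in $A$ lies in one of them.*

*Proof.* (a) Crossing is an open condition. So a chord that is a limit of edges crosses no edge, and is itself an edge by maximality. Thus $\mathcal T$ is closed and discrete. The chords spanning subarcs of $A$ of length at least $\varepsilon$ form a compact set, so only finitely many of them are edges.

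(b) Cells contained in $A$ are nested or disjoint. By (a), each proper subcell lies in a maximal proper subcell. The maximal ones are disjoint proper open subsets of the connected set $A$, so some $r\in A$ lies in none of them.

An edge crossing $\langle p,r\rangle$ cannot cross $\partial A$, so it has ends $u\in(p,r)$ and $v\in(r,q]$. Then $(u,v)$ is a proper subcell containing $r$, which is impossible. By maximality $\langle p,r\rangle$ is an edge, and likewise so is $\langle r,q\rangle$. Every proper subcell misses $r$, so it lies in $(p,r)$ or $(r,q)$. ∎

The point $r$ is unique. We call it the *apex* of $A$, and call $(p,r)$ and $(r,q)$ the *left* and *right children* of $A$. Each edge is therefore a side of exactly two triangles formed by edges.

By Lemma 1, every cell contained in $A$ is reached from $A$ by a unique finite sequence of children. Apply this to the two cells of one edge. It shows that the triangles are the nodes of an infinite trivalent tree $\Gamma$ with edge set $\mathcal T$. It also shows that the rational points of $A$ are exactly the apexes of the cells contained in $A$.

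For $x\in A$, the cells $B$ with $x\in B\subseteq A$ form a sequence of successive children, the *chain of $x$ in $A$*. The chain stops when $x$ is the apex of the current cell, so it is finite exactly when $x$ is rational. If a chord $X$ crosses $\partial A$ and $x$ is its end in $A$, then for all cells $B\subseteq A$,
$$X\text{ crosses }\partial B\iff x\in B. \tag{2}$$

### The quiver and its strings

Let $Q$ be the quiver with vertex set $\mathcal T$ and, for each cell $A$ with left child $L$, an arrow $\partial A\to\partial L$. Each triangle $p<r<q<p+1$ contributes a 3-cycle
$$\langle r,q\rangle\longrightarrow\langle p,q\rangle\longrightarrow\langle p,r\rangle\longrightarrow\langle r,q\rangle .$$
In particular, **arrows run from right child to parent, and from parent to left child.**

*The $\Lambda$-modules are the representations of $Q$ in which two consecutive arrows of the same triangle compose to zero.* To see this, assign to each arrow the basic morphism in the opposite direction. The relations hold because the composite $\langle p,r\rangle\to\langle p,q\rangle\to\langle r,q\rangle$ is zero in $\mathcal C$. A nontrivial directed path avoiding the relations passes repeatedly to left children. By Lemma 1, such paths correspond bijectively to pairs of cells $(p,q')\subsetneq(p,q)$, and give the basic morphisms $\langle p,q'\rangle\to\langle p,q\rangle$. Since edges do not cross, these are all the nonidentity basic morphisms between edges.

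For a module $M$ and a cell $A$, we abbreviate $M_{\partial A}$ to $M_A$, and similarly for morphisms.

A *string* is a finite or infinite walk in $Q$ that never backtracks and never traverses a relation in either direction. Here this means that consecutive steps lie in different triangles. So strings are just paths in $\Gamma$ with at least one edge. The *string module* has $K$ at the edges of the path, zero elsewhere, and identity maps between consecutive edges.

Call a string *admissible* if each of its infinite tails has infinitely many arrows in each direction. The finite direct sums of admissible string modules form $\operatorname{Rep}_0\Lambda$.

## 3. The crossing functor

Call the basic morphism (1) *strict* if $a<c$ and $b<d$. A strict morphism $X\to Y$ exists exactly when $X$ and $Y$ cross. Composing a strict morphism with a basic one, on either side, gives a strict morphism or zero. Hence the strict morphisms span an ideal $\mathcal J$, and we obtain a $K$-linear functor
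$$H\colon\mathcal C\to\operatorname{Mod}\Lambda,\qquad (HX)_S=\mathcal J(S,X).$$
For a chord $X$, we have $(HX)_S=K$, with the basic morphism as basis, if $S$ crosses $X$. Otherwise $(HX)_S=0$. By maximality of $\mathcal T$, we have $HX=0$ exactly when $X$ is an edge.

If an edge $S=\langle s,t\rangle$ crosses two chords $X$ and $Y$, we can write
$$X=\langle a,b\rangle,\quad Y=\langle c,d\rangle,\qquad a,c\in(s,t),\quad b,d\in(t,s+1).$$
In this notation, the composition rule gives:
$$\text{if }a\le c\text{ and }b\le d,\text{ there is a basic }f\colon X\to Y,\text{ and }(Hf)_S=1. \tag{3}$$

**Lemma 2.** *The modules $HX$, for chords $X\notin\mathcal T$, are exactly the admissible string modules. The module $HX$ is finite-dimensional exactly when both ends of $X$ are rational.*

*Proof.* Choose an edge $S$ crossing $X$. By (2), the edges crossing $X$ form a path in $\Gamma$, given by the chains of the ends of $X$ in the two cells of $S$. This path is finite exactly when both ends are rational.

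Suppose both $\langle p,q\rangle$ and $\langle p,r\rangle$ cross $X$, where $(p,r)$ is the left child of $(p,q)$. Then $X=\langle a,b\rangle$ with $p<a<r<q<b<p+1$, and the composite $\langle p,r\rangle\to\langle p,q\rangle\to X$ is basic. So the corresponding arrow acts as the identity, and $HX$ is a string module.

Any string through $S$ is given by two sequences $A_0\supset A_1\supset\cdots$ of successive children, one on each side of $S$. It remains to see which such sequences are chains of points. A finite sequence is the chain of the apex of its last term. For an infinite sequence, the closures shrink to a single point $x$ by Lemma 1(a). This point lies in every open arc $A_n$ exactly when neither the left ends nor the right ends are eventually constant. That means that both left and right children occur infinitely often, which is admissibility. ∎

**Proposition 3.** *The functor $H$ induces an equivalence $\mathcal C/\mathcal T\simeq\operatorname{Rep}_0\Lambda$.*

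*Proof.* The functor kills the edges, and its essential image is $\operatorname{Rep}_0\Lambda$ by Lemma 2. By additivity, it suffices to check fullness and faithfulness on chords.

*Fullness.* Let $\varphi\colon HX\to HY$ be nonzero. The edges crossing both $X$ and $Y$ form a path, being the intersection of two paths in a tree. Both modules have identity maps along it. So any morphism $HX\to HY$ is given by one scalar at all common edges, and is zero elsewhere. Choose a common edge $S$ and use the notation of (3). It suffices to show $a\le c$ and $b\le d$, since then $\varphi$ is a multiple of $Hf$.

Suppose $c<a$. Let $A\subseteq(s,t)$ be the smallest cell containing both $a$ and $c$. Its apex $r$ satisfies $c\le r\le a$.

* If $r<a$, the right child $R$ contains $a$ but not $c$. Then $(HX)_R\to(HX)_A$ is the identity and $(HY)_R=0$. This forces $\varphi_A=0$.
* If $r=a$, the left child $L$ contains $c$ but not $a$. Then $(HY)_A\to(HY)_L$ is the identity and $(HX)_L=0$. Again $\varphi_A=0$.

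Since $\partial A$ is a common edge, this contradicts $\varphi\ne0$. Hence $a\le c$. The same argument in the cell $(t,s+1)$ gives $b\le d$.

*Faithfulness.* Let $f\colon\langle a,b\rangle\to\langle c,d\rangle$ be basic as in (1), with $Hf=0$. Call a point of $[a,d]$ *linked* if an edge joins it to a point of the complementary arc $(d-1,a)$. By (3), no point of $(c,b)$ is linked. Put
$$p=\sup\bigl(\{a\}\cup\{\text{linked points of }[a,c]\}\bigr),\qquad q=\inf\bigl(\{d\}\cup\{\text{linked points of }[b,d]\}\bigr).$$
Then $a\le p\le c<b\le q\le d$, so $f$ factors through $\langle p,q\rangle$. We show that this chord is an edge.

If it is not, it is crossed by an edge with ends $v\in(p,q)$ and $u\notin[p,q]$. No point of $(p,q)$ is linked, so $u\in[a,p)$ or $u\in(q,d]$. By the definition of $p$ or $q$, some linked point of $[a,d]$ lies strictly between $u$ and $v$. The edge joining that point to $(d-1,a)$ crosses the edge joining $u$ to $v$, a contradiction. ∎

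## 4. The image of the functor

Call a module $M\in\operatorname{Mod}\Lambda$ *constructible* if there is a finite set $Z\subset\mathbb R/\mathbb Z$ such that, for every sufficiently short cell $A$:

* **(C1)** $M_A=0$ if $A\cap Z=\varnothing$;
* **(C2)** the map between $M_A$ and $M_B$ is invertible if $B$ is a child of $A$ with $B\cap Z=A\cap Z$.

**Lemma 4.** *Constructible modules are closed under kernels, cokernels and extensions.*

*Proof.* Enlarging $Z$ only weakens the conditions, so one set $Z$ serves for any two constructible modules. Kernels, cokernels and exactness are computed at each vertex of $Q$. Thus (C1) is clearly preserved, and (C2) is preserved by the five lemma. ∎

**Proposition 5.** *A module is constructible if and only if it is isomorphic to $HY$ for some $Y\in\mathcal C$.*

*Proof.* Let $X$ be a chord and $Z$ its set of ends. For a sufficiently short cell $A$, the edge $\partial A$ crosses $X$ exactly when $A$ meets $Z$. So $HX$ is constructible, and so is any finite sum of such modules.

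Conversely, let $M$ be constructible with respect to $Z$. Fix $\varepsilon>0$ such that cells of length less than $\varepsilon$ satisfy (C1) and (C2) and contain at most one point of $Z$. Call these cells *short*.

For a connected set $P$ of triangles of $\Gamma$, let $M|_P$ be the restriction of $M$ to the union of their 3-cycles. Call $P$ *good* if $M|_P\cong(HY)|_P$ for some $Y\in\mathcal C$. We must show that $\Gamma$ is good.

**Step 1: a single triangle is good.** The restriction is a finite-dimensional $\mathbb Z/3$-graded vector space with a differential. Choosing graded complements to the image in the kernel, and to the kernel in the whole space, splits it into pieces $K$ and $K\xrightarrow{1}K$. The first kind comes from a chord that starts at a corner and crosses the opposite side. The second comes from a chord crossing two sides.

**Step 2: a short branch is good.** For a short cell $A$, let $\Gamma_A$ be the set of triangles with all corners in the closure of $A$. Their sides are the edges $\partial B$ with $B\subseteq A$. If $A$ misses $Z$, then $M|_{\Gamma_A}=0$.

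If $A\cap Z=\{z\}$, then $M|_{\Gamma_A}$ is supported on the chain of $z$, and all maps along this chain are invertible. Transporting a basis of $M_A$ along the chain gives $M|_{\Gamma_A}\cong(HX)^{\oplus n}|_{\Gamma_A}$. Here $n=\dim M_A$, and $X$ is any chord from $z$ that crosses $\partial A$.

**Step 3: if $P$ and $P'$ are disjoint, adjacent and good, then $P\cup P'$ is good.** Since $\Gamma$ is a tree, $P$ and $P'$ have exactly one side $S=\langle s,t\rangle$ in common, and it separates them. Say the corners of $P$ lie in $[s,t]$ and those of $P'$ lie in $[t,s+1]$. Put $n=\dim M_S$, and fix $a\in(s,t)$ and $b\in(t,s+1)$.

By (2), if a chord $X$ crosses $S$, then $(HX)|_P$ depends only on its end in $(s,t)$, and $(HX)|_{P'}$ only on its other end. So there are isomorphisms
$$\alpha\colon M|_P\to H\Bigl(U\oplus\bigoplus_{i=1}^n\langle a_i,b\rangle\Bigr)\Big|_P,\qquad
\beta\colon M|_{P'}\to H\Bigl(U'\oplus\bigoplus_{i=1}^n\langle a,b_i\rangle\Bigr)\Big|_{P'},$$
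where $a_i\in(s,t)$, $b_i\in(t,s+1)$, and no summand of $U$ or $U'$ crosses $S$. Discard the summands that restrict to zero. Then the ends of $U$ lie in $[s,t]$ and those of $U'$ lie in $[t,s+1]$, so $(HU)|_{P'}=0$ and $(HU')|_P=0$.

Number the chords so that $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$. For $i\le j$, formula (3) gives a basic morphism $\langle a_j,b\rangle\to\langle a_i,b\rangle$ that acts as $1$ at $S$. Hence every invertible upper triangular matrix defines an automorphism of $\bigoplus_i\langle a_i,b\rangle$ that acts at $S$ by that matrix. The same holds for $\bigoplus_i\langle a,b_i\rangle$.

By changing $\alpha$ and $\beta$, we may therefore multiply
$$g=\beta_S\,\alpha_S^{-1}\in GL_n(K)$$
on both sides by arbitrary invertible upper triangular matrices. Gaussian elimination turns $g$ into a permutation matrix: in each column, from left to right, scale the lowest nonzero entry to $1$ and use it to clear the entries above it and to its right. After renumbering the $b_i$, we have $g=1$.

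Now $\alpha$ and $\beta$ agree at $S$. Together they give an isomorphism
$$M|_{P\cup P'}\cong H\Bigl(U\oplus U'\oplus\bigoplus_{i=1}^n\langle a_i,b_i\rangle\Bigr)\Big|_{P\cup P'} .$$

**Step 4: $\Gamma$ is good.** Start with the two cells of any edge, and repeatedly replace each cell that is not short by its children. This stops by Lemma 1(a). It partitions the nodes of $\Gamma$ into finitely many single triangles and finitely many short branches. These are good by Steps 1 and 2. Join them one at a time using Step 3. ∎

## 5. Proof of the theorem

Proposition 3 gives $\mathcal C/\mathcal T\simeq\operatorname{Rep}_0\Lambda$. By Proposition 5, this is the category of constructible modules, so Lemma 4 proves part 2. A full additive subcategory of an abelian category that is closed under kernels and cokernels is abelian. Hence $\mathcal C/\mathcal T$ is abelian.

For the statement about $\mathcal X$, we use two standard facts.

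*The chords in $\mathcal X$ are those with two rational ends.* A mutation replaces an edge by the other diagonal of the quadrilateral formed by its two triangles, so it preserves the set of rational points. Conversely, a chord $X$ with rational ends crosses finitely many edges. Mutating the first of them produces an edge that shares an end with $X$, and so lowers the number of crossings. When no crossing remains, $X$ belongs to the cluster.

*A module has finite length exactly when it is finite-dimensional.* Let $M$ be simple and $0\ne m\in M_S$. Every oriented cycle of $Q$ acts as zero. So the images of $m$ under nontrivial directed paths span a submodule that vanishes at $S$, and is therefore zero. Thus $M=Km$, and every simple module is one-dimensional.

Every finite-dimensional module is constructible, with $Z=\varnothing$, and so is isomorphic to some $HY$. By Lemma 2, $HY$ is finite-dimensional exactly when $Y\in\mathcal X$. Therefore $H$ identifies $\mathcal X/\mathcal T$ with the category of modules of finite length, which is abelian. ∎
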